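\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}{Question}

\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\Ab}{\operatorname{Ab}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Rist}{\operatorname{Rist}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\begin{center}
\Large
Andrews-Curtis equivalence on infinite groups:\\ a stable range and counter-examples
\normalsize
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

The generalised Andrews-Curtis conjecture for a group says that the Andrews-Curtis class of a normally generating tuple is determined by its image in the abelianization. It is known for finite groups, and for finitely generated groups that are soluble or have only normal maximal subgroups. We prove a stable range theorem that contains these three results. It gives the conjecture for all finitely generated virtually soluble groups and branch groups, and for tuples of length at least three in finitely generated just-infinite groups. We also show that the conjecture fails for the virtually free group $S_4*\Z/3\Z*\Z$, which solves a problem of Borovik, Lubotzky and Myasnikov.

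\section{Introduction}

Our starting point is the following open problem \cite{AC}.

\begin{conjecture}[The Andrews-Curtis conjecture]\label{conj}
For $n\geq 2$, all normally generating $n$-tuples of the free group $F_n$ are Andrews-Curtis equivalent.
\end{conjecture}

We first fix the terminology. Let $G$ be a finitely generated group. We write $G'=[G,G]$ and $\Ab(G)=G/G'$, and we denote the normal closure of a subset $X$ by $\nc{X}$. A tuple $(x_1,\dots,x_n)$ is \emph{normally generating} if $\nc{x_1,\dots,x_n}=G$. The least length of such a tuple is the \emph{weight} $w(G)$. An \emph{elementary Nielsen move} replaces one entry $x_i$ by $x_i^{-1}$, $x_ix_j^{\pm1}$ or $x_j^{\pm1}x_i$, where $j\neq i$. An \emph{AC-move} is either an elementary Nielsen move or the replacement of one entry by a conjugate. Tuples $U,V$ related by finitely many AC-moves are \emph{AC equivalent}, and we write $U\sim V$. The classes of normally generating $n$-tuples are the connected components of the \emph{Andrews-Curtis graph} $\Delta_n(G)$, whose edges are given by AC-moves.

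Following Borovik, Lubotzky and Myasnikov \cite{BLM}, we say that $G$ satisfies the \emph{generalised Andrews-Curtis conjecture} if, for all $n\geq\max\{w(G),2\}$, two normally generating $n$-tuples are AC equivalent whenever their images in $\Ab(G)$ are. The components of $\Delta_n(\Ab(G))$ are known \cite{Oan}, so this property describes those of $\Delta_n(G)$ completely. Let $\fC$ be the class of finitely generated groups all of whose maximal subgroups are normal.

\begin{theorem}[\cite{BLM,Myr,Guy}]\label{known}
The generalised Andrews-Curtis conjecture holds for finite groups, for groups in $\fC$, and for finitely generated soluble groups.
\end{theorem}

The three cases are due to Borovik, Lubotzky and Myasnikov, to Myropolska, and to Guyot, respectively. The last one builds on \cite{Myas,BO}. Guyot also proves that $\Delta_n(G)$ is connected for $n>w(G)$ for a larger class, which includes all finitely generated groups without non-abelian simple quotients. The problem of finding a group that violates the generalised conjecture was posed in \cite{BLM}. It is recorded as open in \cite{Guy} and is raised again in the recent paper \cite{Buch}.

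\medskip
Our hypothesis concerns a special kind of quotient. Call a normal subgroup $P$ of $G$ \emph{critical} if
\begin{itemize}
\item[-] $G/P$ has weight one, and
\item[-] the intersection of all non-trivial normal subgroups of $G/P$ is non-abelian.
\end{itemize}
For $y\in G$ and $I\lhd G$, call the pair $(y,I)$ \emph{unimodular} if no critical subgroup contains both $y$ and $I$. We define classes $\fS_0\subset\fS_1\subset\cdots$ of finitely generated groups as follows:
\begin{itemize}
\item[-] $G$ is in $\fS_0$ if it has no critical subgroup;
\item[-] for $d\geq1$, $G$ is in $\fS_d$ if for every unimodular pair $(y,I)$ there is $v\in yI$ such that $G/\nc{v}$ is in $\fS_{d-1}$.
\end{itemize}
The definition is modelled on the stable range of a ring, introduced by Bass \cite{Bass}. Here is our main result.

\begin{theorem}\label{main}
Let $G$ be in $\fS_d$ and let $n\geq\max\{w(G),d+1,2\}$. Then $G\to\Ab(G)$ induces an injection from the set of components of $\Delta_n(G)$ to that of $\Delta_n(\Ab(G))$. In particular, every group in $\fS_1$ satisfies the generalised Andrews-Curtis conjecture.
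\end{theorem}

Groups in $\fC$ and finitely generated soluble groups already lie in $\fS_0$, and finite groups lie in $\fS_1$. So Theorem \ref{main} contains Theorem \ref{known}, which is not used in its proof. It also gives the following cases.

\begin{corollary}\label{classes}
A finitely generated group $G$ satisfies the generalised Andrews-Curtis conjecture if one of the following holds:
\begin{enumerate}
\item $G$ has only finitely many critical subgroups, for instance because all its chief factors are abelian;
\item $G$ is virtually soluble or, more generally, has a virtually soluble normal subgroup with quotient in $\fC$;
\item $G$ is a branch group.
\end{enumerate}
\end{corollary}

The question about just-infinite groups, asked in \cite{Myr}, is answered for all tuples other than pairs.

\begin{corollary}\label{ji}
Let $G$ be finitely generated and just-infinite, and let $n\geq\max\{w(G),3\}$. Then normally generating $n$-tuples of $G$ are AC equivalent if and only if their images in $\Ab(G)$ are.
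\end{corollary}

The remaining results show that some hypothesis is needed. The first one solves the problem from \cite{BLM}.

\begin{theorem}[Section \ref{secvf}]\label{vf}
Let $n\geq2$ and let $G$ be the virtually free group $S_4*\langle c\mid c^3\rangle*F(t_2,\dots,t_n)$. Put $a=(1\,2)$ and $b=(1\,2\,3\,4)$ in $S_4$. Then
\[(ac,t_2,\dots,t_n)\quad\text{and}\quad(bc,t_2,\dots,t_n)\]
normally generate $G$ and have the same image in $\Ab(G)$, but they are not AC equivalent.
\end{theorem}

\begin{theorem}[Section \ref{seclin}]\label{lin}
For every $n\geq2$ there is a perfect linear group $G$ of weight one in $\fS_{8n+1}$ such that $\Delta_n(G)$ has infinitely many connected components.
\end{theorem}

Thus the term $d+1$ in Theorem \ref{main} cannot be replaced by a sublinear function of $d$. Guyot \cite{Guy} also asks whether the generalised conjecture for a group follows from its validity for $n>w(G)$. Theorems \ref{main} and \ref{lin} together show that it does not.

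\begin{corollary}\label{guyot}
There is a finitely generated group $G$ with $w(G)=m\geq2$ and $\Ab(G)\cong\Z^m$ such that $\Delta_n(G)$ is connected for all $n>m$, while $\Delta_m(G)$ is disconnected.
\end{corollary}

These examples do not decide Conjecture \ref{conj}. For instance, the group in Theorem \ref{vf} has rank $n+2$, so it is not a quotient of $F_n$. The following cases are also left open.

\begin{question}
Does Corollary \ref{ji} hold for pairs? Does the generalised conjecture hold for every finitely generated group without non-abelian simple quotients?
\end{question}

\section{Classes $\fS_d$}

We use the notation $x^g=g^{-1}xg$, $[x,g]=x^{-1}x^g$ and $\gamma_3G=[G',G]$. The critical subgroups of a quotient $G/N$ are the subgroups $P/N$, where $P$ is critical in $G$ and contains $N$. We call $v\in G$ \emph{generic} if it lies in no critical subgroup, that is, if $G/\nc v$ is in $\fS_0$. Hence $G$ is in $\fS_1$ exactly when $yI$ contains a generic element for every unimodular pair $(y,I)$.

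Critical subgroups behave like prime ideals.

\begin{lemma}\label{prime}
Let $G$ be a finitely generated group.
\begin{enumerate}
\item Let $P$ be critical and $A,B\lhd G$. If $P$ contains $[A,B]$ or $A\cap B$, then it contains $A$ or $B$. In particular, $P$ contains every soluble normal subgroup, and it contains neither $G'$ nor $\gamma_3G$.
\item Let $y\in G$ and $I\lhd G$. Let $P_1,\dots,P_k$ be critical subgroups, none of which contains both $y$ and $I$. Then some $v\in yI$ lies in no $P_i$.
\item If $G$ is perfect and belongs to $\fS_0$, then $G$ is trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that neither $A$ nor $B$ lies in $P$. Their images in $G/P$ then contain a common non-abelian subgroup, so $[A,B]\not\leq P$. Since $[A,B]\leq A\cap B$, the assertions follow.

(2) We may assume that no $P_i$ is contained in another. For each $i$ with $y\in P_i$, part (1) provides an element $u_i\in I\cap\bigcap_{j\neq i}P_j$ outside $P_i$. Let $v$ be the product of $y$ and all these $u_i$. Modulo $P_i$, the element $v$ equals $u_i$ if $y\in P_i$, and it equals $y$ otherwise.

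(3) A non-trivial finitely generated perfect group has a non-abelian simple quotient. The kernel of this quotient is critical.
\end{proof}

\begin{proposition}\label{closure}
Let $G$ be a finitely generated group and $d\geq0$.
\begin{enumerate}
\item The class $\fS_d$ is closed under quotients, and $\fS_d\subset\fS_{d+1}$.
\item If $N\lhd G$ is soluble and $G/N$ is in $\fS_d$, then $G$ is in $\fS_d$.
\item If all proper quotients of $G$ are in $\fS_d$, then $G$ is in $\fS_{d+1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We use induction on $d$, the case $d=0$ being clear. Let $G$ be in $\fS_d$ with $d\geq1$, and let $(yN,I/N)$ be unimodular in $G/N$. Then $(y,I)$ is unimodular in $G$, so $G/\nc v$ is in $\fS_{d-1}$ for some $v\in yI$. By induction, $G/N\nc v$ is in $\fS_{d-1}$ too. This proves closure under quotients. The inclusion $\fS_d\subset\fS_{d+1}$ follows by taking $v=y$ in the definition.

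(2) Every critical subgroup contains $N$, which settles the case $d=0$. Let $d\geq1$. A unimodular pair $(y,I)$ has unimodular image in $G/N$, so $G/N\nc v$ is in $\fS_{d-1}$ for some $v\in yI$. By induction, $G/\nc v$ is in $\fS_{d-1}$.

(3) Let $(y,I)$ be unimodular. Any non-trivial $v\in yI$ has the required property. If $yI=\{1\}$, then unimodularity says that $G$ is in $\fS_0$, and we take $v=1$.
\end{proof}

Recall that $G$ is a \emph{branch group} if it acts faithfully on a locally finite rooted tree, transitively on each level, so that every $\Rist(m)$ has finite index in $G$. Here $\Rist(m)$ is the product of the groups $\Rist(s)$ over the vertices $s$ of level $m$, and $\Rist(s)$ consists of the elements that act trivially outside the subtree rooted at $s$. The pointwise stabiliser of level $m$ is denoted by $\St(m)$.

\begin{proposition}\label{examples}
Let $G$ be a finitely generated group.
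\begin{enumerate}
\item If $G$ is in $\fC$, or if all its chief factors are abelian, then $G$ is in $\fS_0$.
\item If $G$ has finitely many critical subgroups, then $G$ is in $\fS_1$. This is the case if $G$ has a virtually soluble normal subgroup $N$ with $G/N$ in $\fC$.
\item If $G$ is a branch group, then $G$ is in $\fS_1$.
\item If $G$ is just-infinite, then $G$ is in $\fS_2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) A critical subgroup gives a non-abelian chief factor, which proves the second case. The class $\fC$ is closed under quotients. In a group from $\fC$, a normal generator lies in no maximal subgroup and therefore generates the group (compare \cite{Myr}). So all quotients of weight one are cyclic, and there is no critical subgroup.

(2) The first assertion follows from Lemma \ref{prime}(2). For the second, let $P$ be critical. By (1), $P$ does not contain $N$. The normal subgroup $C=\{g\in G\mid [g,N]\leq P\cap N\}$ contains $P$, and Lemma \ref{prime}(1) gives $C\leq P$. Hence $P$ is determined by $P\cap N$. The soluble radical of $N$ is normal in $G$, so it lies in $P$. It has finite index in $N$, which leaves finitely many possibilities for $P\cap N$.

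(3) Let $(y,I)$ be unimodular. If $yI=\{1\}$, then $y$ is generic. Otherwise we replace $y$ by a non-trivial element of $yI$ and choose $m$ with $y\notin\St(m)$. Let $\mathcal F$ be the set of critical subgroups not contained in $\St(m)$.

We show that $\mathcal F$ is finite by a standard commutator argument \cite{Grig}. Each $P\in\mathcal F$ has an element $g$ that moves some vertex $s$ of level $m$. For $h,k\in\Rist(s)$, the element $h^g$ commutes with $h$ and $k$, so $[h^{-1},k]=[[h,g],k]\in P$. By transitivity $\Rist(m)'\leq P$, and Lemma \ref{prime}(1) gives $\Rist(m)\leq P$. Hence $\mathcal F$ is finite.

It remains to find $v\in yI$ outside $\St(m)$ and outside every member of $\mathcal F$, since such a $v$ is generic. If some member of $\mathcal F$ contains $\St(m)$, we apply Lemma \ref{prime}(2) to $\mathcal F$. Otherwise, by Lemma \ref{prime}(1), no member of $\mathcal F$ contains both $y$ and $I\cap\St(m)$. Lemma \ref{prime}(2) then gives $v\in y(I\cap\St(m))$ outside every member of $\mathcal F$, and $v\notin\St(m)$ because $y\notin\St(m)$.

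(4) The proper quotients of $G$ are finite, hence in $\fS_1$ by (2). Now use Proposition \ref{closure}(3).
\end{proof}

\section{Andrews-Curtis equivalence}

We use two standard facts (see \cite[Section 3]{BLM}).

\begin{lemma}\label{moves}
Let $G$ be a group.
\begin{enumerate}
\item The AC class of a tuple is unchanged if one entry is multiplied by an element of the normal closure of the other entries.
\item Suppose that two $n$-tuples have the same entry $z$ in position $i$, and that their remaining entries form AC equivalent $(n-1)$-tuples in $G/\nc z$. Then the two tuples are AC equivalent.
\end{enumerate}
\end{lemma}

\begin{proof}
To multiply $x_i$ by a conjugate of $x_j^{\pm1}$, conjugate $x_j$, apply a Nielsen move, and conjugate back. This gives (1). For (2), lift the moves to $G$ and remove the resulting factors from $\nc z$ by (1).
\end{proof}

\begin{lemma}\label{generic}
Let $G$ be in $\fS_d$ with $d\geq1$, let $(x_1,\dots,x_n)$ normally generate $G$, and fix an index $i$. Without changing the AC class or the other entries, one can replace $x_i$ by some $v\in x_iG'$ such that $G/\nc v$ is in $\fS_{d-1}$.
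\end{lemma}

\begin{proof}
Let $N$ be the normal closure of the other entries. A critical subgroup containing $[N,G]$ contains $N$, so it does not contain $x_i$. Thus $(x_i,[N,G])$ is unimodular. Apply the definition of $\fS_d$ and Lemma \ref{moves}(1).
\end{proof}

The next statement plays the role of Nakayama's lemma. Its counterpart for soluble groups underlies the arguments of Burns and Oancea \cite[Lemma 3.2]{BO} and of Guyot \cite{Guy}.

\begin{lemma}\label{nakayama}
Let $G=\nc{x,v}$ with $v$ generic. Let $z\in G$ and $Z=\nc z$. If $v\in zZ'$, then $Z\leq\nc v$.
\end{lemma}

\begin{proof}
Suppose that $z\notin\nc v$. By Zorn's lemma there is a normal subgroup $P$ that is maximal subject to $v\in P$ and $z\notin P$. Every non-trivial normal subgroup of $G/P$ contains the image $\bar Z$ of $Z$. Since $v\in zZ'\cap P$, we have $1\neq\bar z\in\bar Z'$, so $\bar Z$ is non-abelian. Moreover, the image of $x$ normally generates $G/P$. So $P$ is critical and contains $v$, a contradiction.
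\end{proof}

The main step is the case of pairs. Although $\nc y$ need not contain $G'$, we can change $y$ temporarily so that its normal closure contains any one member of a family of subgroups that generates $G'$.

\begin{proposition}\label{pairs}
Let $G$ be in $\fS_1$, and let $G=\nc{x,y}$ with $y$ generic. Then $(x,y)\sim(x',y)$ for every $x'\in xG'$.
\end{proposition}

\begin{proof}
Observe first that
\begin{equation}\label{ng}
\nc{u,v}=G\quad\text{for every $u\in xG'$ and every generic $v\in yG'$.}
\end{equation}
Indeed, $G/\nc{u,v}$ is perfect and lies in $\fS_0$, so Lemma \ref{prime}(3) applies.

\medskip
\emph{Step 1. Let $z\in y\gamma_3G$ be generic and put $Z=\nc z$. If $x_1,x_2\in xG'$ are congruent modulo $Z$, then $(x_1,y)\sim(x_2,y)$.}

Put $X_i=\nc{x_i}$ and $L=[X_1,X_2]$. By \eqref{ng} we have $G=X_1Z=X_2Z$. We claim that
\begin{equation}\label{gamma}
\gamma_3G\leq LZ'.
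\end{equation}
Let bars denote images in $G/LZ'$. Since $\bar Z$ is abelian, so are the groups $\bar G/\bar X_i$. Hence $\bar X_1$ and $\bar X_2$ both contain $\bar G'$. As $x_1\equiv x_2$ modulo $G'$, it follows that $\bar X_1=\bar X_2$. This group is abelian because $\bar L=1$. So $\bar G$ is the product of the abelian normal subgroups $\bar X_1$ and $\bar Z$, and $\bar G'\leq\bar X_1\cap\bar Z$ is central. This proves \eqref{gamma}.

Since $y^{-1}z\in\gamma_3G$, there is by \eqref{gamma} an element $v_0\in yL\cap zZ'$. The pair $(v_0,L\cap Z')$ is unimodular. Indeed, a critical subgroup containing $L\cap Z'$ contains $L$ or $Z'$. If it also contained $v_0$, it would contain one of the generic elements $y$ and $z$.

As $G$ is in $\fS_1$, we obtain a generic element
\[v\in v_0(L\cap Z')= yL\cap zZ'.\]
By \eqref{ng} we have $\nc{x,v}=G$, so $Z\leq\nc v$ by Lemma \ref{nakayama}. Since $L\leq X_1\cap X_2$ and $x_1^{-1}x_2\in Z$, three applications of Lemma \ref{moves}(1) give
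\[(x_1,y)\sim(x_1,v)\sim(x_2,v)\sim(x_2,y).\]

\medskip
\emph{Step 2.} Let $T$ be the normal subgroup generated by the subgroups $G'\cap\nc z$, where $z$ runs over the generic elements of $y\gamma_3G$. Repeated use of Step 1 gives $(x,y)\sim(xt,y)$ for all $t\in T$. It remains to prove that $G/T$ is abelian.

Put $J=T\cap\gamma_3G$. Taking $z=y$ shows that $J$ contains $\nc y\cap\gamma_3G$. By Lemma \ref{prime}(1), no critical subgroup contains $J$. So for every $c\in\gamma_3G$ the pair $(yc,J)$ is unimodular, and there is a generic $z\in ycJ\subset y\gamma_3G$. We have $[z,G]\leq T$ and $z\equiv yc$ modulo $T$. Therefore $yc$ is central modulo $T$.

It follows that $y$ and $\gamma_3G$ have central images in $G/T$. In particular $G/T$ is nilpotent. The images of $x$ and $y$ generate its abelianization, so they generate $G/T$. Since one of these two generators is central, $G/T$ is abelian.
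\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
AC-moves in $\Ab(G)$ lift to $G$, and $\fS_d\subset\fS_{n-1}$. So it suffices to prove the following by induction on $n\geq2$: if $G$ is in $\fS_{n-1}$, and if $U=(x_1,\dots,x_n)$ and $V=(y_1,\dots,y_n)$ are normally generating tuples with $x_i\equiv y_i$ modulo $G'$ for all $i$, then $U\sim V$.

By Lemma \ref{generic} we may assume that $G/\nc{x_1}$ and $G/\nc{y_2}$ are in $\fS_{n-2}$.

If $n=2$, this means that $x_1$ and $y_2$ are generic. Proposition \ref{pairs} also holds with the two positions exchanged, so $(x_1,x_2)\sim(x_1,y_2)\sim(y_1,y_2)$.

Let $n\geq3$. The group $Q_2=G/\nc{x_1,y_2}$ is in $\fS_{n-2}$ by Proposition \ref{closure}(1). For $i=3,\dots,n$ in turn, choose $z_i\in x_iG'$ such that
\[Q_i=G/\nc{x_1,y_2,z_3,\dots,z_i}\]
is in $\fS_{n-i}$. This is possible because $Q_{i-1}$ is in $\fS_{n-i+1}$, and the image of $x_i$ forms a unimodular pair with $Q_{i-1}'$ by Lemma \ref{prime}(1). The group $Q_n$ is perfect and lies in $\fS_0$, so it is trivial. Hence
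\[W=(x_1,y_2,z_3,\dots,z_n)\]
normally generates $G$, and it is congruent to $U$ and $V$ modulo $G'$.

The tuples $U$ and $W$ share the entry $x_1$. By induction, their remaining entries are AC equivalent in $G/\nc{x_1}$. So $U\sim W$ by Lemma \ref{moves}(2). The same argument in $G/\nc{y_2}$ gives $W\sim V$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{classes} and \ref{ji}]
Combine Theorem \ref{main} with Proposition \ref{examples}.
\end{proof}

\section{Andrews-Curtis inequivalence}

To separate AC classes, we evaluate tuples on a continuous family of representations. The use of degrees of word maps on Lie groups goes back to Gerstenhaber and Rothaus \cite{GR}. Closest to our argument is Howie's proof of the Scott-Wiegold conjecture \cite{How}, where a $2$-sphere of representations in $SU(2)$ is used to bound the weight of a free product. Here such a family gives an invariant of AC-moves.

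Let $K$ be a connected Lie group with finite centre $C$, and let $X$ be a closed connected oriented manifold of dimension $D=n\dim K-1$. Put
\[Y=K^n\setminus C^n.\]
Let $\operatorname{Map}(X,K)$ be the group of continuous maps, with $C$ embedded as constant maps. Suppose that we are given a homomorphism
\[\rho\colon G\to\operatorname{Map}(X,K)/C\]
such that evaluation at each point of $X$ is a non-trivial homomorphism $G\to K/C$.

For a normally generating tuple $U=(u_1,\dots,u_n)$, choose representatives of $\rho(u_1),\dots,\rho(u_n)$. Together they form a map $f_U\colon X\to K^n$. Its image lies in $Y$, because no non-trivial homomorphism kills all the $u_i$. Using integral homology, we set
\[\theta(U)=(f_U)_*[X]\in H_D(Y).\]

\begin{proposition}\label{invariant}
Assume that one of the following holds:
\begin{enumerate}
\item $K=SU(2)$;
\item every $\rho(g)$ has a representative homotopic to the constant map $1$.
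\end{enumerate}
Then the orbit of $\theta(U)$ under $\operatorname{Aut}H_D(Y)$ depends only on the AC class of $U$.
\end{proposition}

\begin{proof}
Translations by elements of $C^n$ and elementary Nielsen moves are homeomorphisms of $K^n$ that preserve $Y$. So changing the representatives, or applying a Nielsen move to $U$, changes $\theta(U)$ by an automorphism of $H_D(Y)$.

Let $V$ be obtained from $U$ by conjugating $u_i$ by $g$, and let $h\colon X\to K$ represent $\rho(g)$. Let $\kappa\colon K\times Y\to Y$ be conjugation of the $i$-th coordinate, and let $\pi\colon K\times Y\to Y$ be the projection. The maps $\kappa$ and $\pi$ agree on $\{1\}\times Y$. We have $f_U=\pi\circ(h,f_U)$, and we may take $f_V=\kappa\circ(h,f_U)$.

In case (2), a homotopy from $h$ to $1$ gives a homotopy from $f_V$ to $f_U$ inside $Y$.

In case (1), $K$ is the $3$-sphere and $D=3n-1$. Removing finitely many points from the $3n$-manifold $K^n$ does not change its homology in degree $3n-4$. This degree is not divisible by $3$, so $H_{3n-4}(Y)=0$. By the K\"unneth formula, the inclusion of $\{1\}\times Y$ in $K\times Y$ is an isomorphism on $H_{3n-1}$. Hence $\kappa_*=\pi_*$ in this degree.

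In both cases $\theta(V)=\theta(U)$.
\end{proof}

\subsection{Andrews-Curtis inequivalence in virtually free groups}\label{secvf}

\begin{proof}[Proof of Theorem \ref{vf}]
For $g\in\{a,b\}$ put $U_g=(gc,t_2,\dots,t_n)$. The relations $gc=g^4=c^3=1$ imply $g=c=1$, and $g$ normally generates $S_4$. So $U_g$ normally generates $G$. Both $a$ and $b$ are odd, so $U_a$ and $U_b$ have the same image in $\Ab(G)$.

Let $K=SU(2)$ be the group of unit quaternions, with $C=\{\pm1\}$. Embed $S_4$ in $K/C=SO(3)$ as the rotation group of a cube. Then $a$ is a half-turn and $b$ is a quarter-turn. They have lifts $\tilde a,\tilde b\in K$ with
\[\operatorname{Re}\tilde a=0,\qquad\operatorname{Re}\tilde b=1/\sqrt2.\]
The elements of order $3$ in $K$ form the $2$-sphere $S=\{q\in K\mid\operatorname{Re}q=-1/2\}$. Take $X=S\times K^{n-1}$, which has dimension $3n-1$. Let $\rho$ send $S_4$ to the corresponding classes of constant maps, and send $c,t_2,\dots,t_n$ to the $n$ coordinate projections of $X$. Every evaluation is non-trivial on $S_4$, so Proposition \ref{invariant} applies.

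We may take
\[f_{U_g}(q,k_2,\dots,k_n)=(\tilde gq,k_2,\dots,k_n).\]
This is a homeomorphism of $X$ onto the boundary of $M_g=B_g\times K^{n-1}$, where $B_g$ is the closed $3$-ball
\[B_g=\{p\in K\mid\operatorname{Re}(\tilde g^{-1}p)\leq-1/2\}.\]
Orient $K^n$ and consider the exact sequence
\[H_{3n}(K^n)\longrightarrow H_{3n}(K^n,Y)=\bigoplus_{z\in C^n}\Z\stackrel{\partial}{\longrightarrow}H_{3n-1}(Y).\]
The kernel of $\partial$ consists of the vectors whose coordinates are all equal. We have $\theta(U_g)=\pm\partial[M_g]$. The coordinate of $[M_g]$ at $z\in C^n$ is $1$ if $z$ is in the interior of $M_g$, and $0$ if $z\notin M_g$.

The ball $B_a$ contains neither $1$ nor $-1$, so $\theta(U_a)=0$. The ball $B_b$ does not contain $1$, but it contains $-1$ in its interior because $-1/\sqrt2<-1/2$. So the coordinates of $[M_b]$ are not all equal, and $\theta(U_b)\neq0$. By Proposition \ref{invariant}, the tuples $U_a$ and $U_b$ are not AC equivalent.
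\end{proof}

\subsection{Andrews-Curtis inequivalence in perfect linear groups}\label{seclin}

Let $R$ be a finitely generated commutative ring, and let $E_3(R)$ be the group generated by the elementary matrices $e_{ij}(r)$. The relations $[e_{ij}(r),e_{jk}(s)]=e_{ik}(rs)$, for distinct $i,j,k$, show that $E_3(R)$ is finitely generated and perfect. They also show that, for $N\lhd E_3(R)$, the set
\[J(N)=\{r\in R\mid e_{12}(r)\in N\}\]
is an ideal, and that $J(N)=R$ only if $N=E_3(R)$. In particular, $e_{12}(1)$ normally generates $E_3(R)$.

For a matrix $g$, let $\ell(g)$ be the ideal generated by the elements $g_{ij}$ and $g_{ii}-g_{jj}$ with $i\neq j$. It is the smallest ideal modulo which $g$ is scalar. We need the following part of the classical sandwich theorem.

\begin{theorem}[{see \cite[Section 5]{Pre}}]\label{sandwich}
If $N\lhd E_3(R)$ and $g\in N$, then $\ell(g)\subset J(N)$.
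\end{theorem}

Consequently $(u_1,\dots,u_n)$ normally generates $E_3(R)$ whenever
\begin{equation}\label{level}
\ell(u_1)+\dots+\ell(u_n)=R.
\end{equation}

\begin{proposition}\label{dim}
If $R$ has Krull dimension $\delta$, then $G=E_3(R)$ is in $\fS_{\delta+1}$.
\end{proposition}

\begin{proof}
We prove by induction on $k\geq-1$ that $G/N$ is in $\fS_{k+1}$ whenever $\dim R/J(N)\leq k$. For $k=-1$ the hypothesis means that $J(N)=R$, so $G/N$ is trivial.

Let $k\geq0$, and let $(yN,I/N)$ be unimodular in $G/N$. Lemma \ref{prime}(3) gives $I\nc y=G$. Hence $\ell(y)+J(I)=R$, since otherwise Theorem \ref{sandwich} would make all elements of $G$ scalar modulo some maximal ideal.

Let $\mathfrak p_1,\dots,\mathfrak p_m$ be the minimal primes over $J(N)$. For each $i$ with $\ell(y)\subset\mathfrak p_i$, we can choose $r_i\in J(I)\cap\bigcap_{j\neq i}\mathfrak p_j$ outside $\mathfrak p_i$. Let $r$ be the sum of these $r_i$. Then $v=y\,e_{12}(r)$ lies in $yI$ and is non-scalar modulo every $\mathfrak p_i$. Since $J(N\nc v)$ contains $J(N)+\ell(v)$, we get $\dim R/J(N\nc v)\leq k-1$. By induction, $G/N\nc v$ is in $\fS_k$.
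\end{proof}

\begin{lemma}\label{chart}
There is a matrix $\psi\in E_3(\Z[s_1,\dots,s_8])$ such that $\psi(0)=1$, the map $\psi\colon\mathbb R^8\to SL_3(\mathbb R)$ is injective near $0$, and $\psi(s)$ is scalar for only finitely many $s\in\mathbb C^8$.
\end{lemma}

\begin{proof}
Consider the polynomial map in eight variables
\[M(u,p,q,u')=u\begin{pmatrix}1&0&0\\1&1&0\\p&p+q&1\end{pmatrix}u',\]
where $u,u'$ are upper unitriangular. The minors $\delta_1(g)=g_{31}$ and $\delta_2(g)=g_{21}g_{32}-g_{22}g_{31}$ are unchanged when $g$ is multiplied on either side by an upper unitriangular matrix. Their values on $M(u,p,q,u')$ are $p$ and $q$.

By the Bruhat decomposition, each $g\in SL_3(\mathbb C)$ with $\delta_1(g)\delta_2(g)\neq0$ is uniquely a product $u_1wu_2$, with $u_1,u_2$ upper unitriangular and $w$ antidiagonal. The matrix $w$ is determined by the two minors. It follows that such a $g$ has exactly one preimage under $M$.

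Let $s^0\in\Z^8$ be the point with $u=u'=1$ and $p=q=1$, and put $\psi(s)=M(s^0+s)M(s^0)^{-1}$. Both minors are non-zero near $M(s^0)$, and also at the three scalar multiples of $M(s^0)$ in $SL_3(\mathbb C)$. This gives the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lin}]
Let $\Psi=\psi\times\dots\times\psi\colon\mathbb C^{8n}\to SL_3(\mathbb C)^n$. The set $F$ of points at which all $n$ components of $\Psi$ are scalar is finite. Choose a rational $\varepsilon>0$ such that $\Psi$ is injective on the real ball of radius $2\varepsilon$ about $0$, and such that $\sum s_i^2\neq\varepsilon^2$ for all $s\in F$.

Let $t=(t_1,\dots,t_{8n})$ be indeterminates and put $U=\Psi(\varepsilon t)$. There is no complex point of the quadric $\sum t_i^2=1$ at which all entries of $U$ are scalar. By the Nullstellensatz, $U$ satisfies \eqref{level} over $\mathbb Q[t]/(\sum t_i^2-1)$. Only finitely many denominators occur in this identity. So for a suitable positive integer $m$, the tuple $U$ is defined and satisfies \eqref{level} over
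\[R=\Z[1/m][t_1,\dots,t_{8n}]\Big/\Big(\sum t_i^2-1\Big).\]
This ring is a domain of Krull dimension $8n$. Thus $G=E_3(R)$ is a perfect linear group of weight one. It lies in $\fS_{8n+1}$ by Proposition \ref{dim}, and $U$ normally generates it.

Take $K=SL_3(\mathbb R)$, whose centre is trivial, and let $X$ be the unit sphere in $\mathbb R^{8n}$. Evaluation of polynomials defines $\rho\colon G\to\operatorname{Map}(X,K)$, and $\rho(e_{12}(1))$ is non-trivial at every point. The homotopies $e_{ij}(\lambda r)$, $0\leq\lambda\leq1$, show that condition (2) of Proposition \ref{invariant} holds.

Since $K$ is homotopy equivalent to $SO(3)$, the homology of $K^n$ vanishes above degree $3n$. Hence
\[H_{8n-1}(Y)\cong H_{8n}(K^n,Y)\cong\Z,\]
and $|\theta|$ is constant on AC classes. By invariance of domain, $t\mapsto\Psi(\varepsilon t)$ maps the open ball of radius $2$ homeomorphically onto an open subset of $K^n$, and it sends $0$ to the identity. So $|\theta(U)|=1$.

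To obtain other values we use the classical polynomial self-maps of odd-dimensional spheres (see \cite{Wood}). For $k\geq1$, let $A_k,B_k$ be the integer polynomials with $\cos k\alpha=A_k(\cos\alpha)$ and $\sin k\alpha=B_k(\cos\alpha)\sin\alpha$. Put
\[\varphi_k(t)=\bigl(A_k(t_1),\,B_k(t_1)t_2,\dots,B_k(t_1)t_{8n}\bigr).\]
Since $A_k^2+(1-t_1^2)B_k^2=1$, substitution of $\varphi_k$ is a ring endomorphism of $R$. Therefore $U_k=U\circ\varphi_k$ also satisfies \eqref{level}, and it normally generates $G$.

On $X$, the map $\varphi_k$ sends $(\cos\alpha,\,e\sin\alpha)$ to $(\cos k\alpha,\,e\sin k\alpha)$, where $e\in S^{8n-2}$. Each of the $k$ bands $j\pi/k<\alpha<(j+1)\pi/k$, $0\leq j<k$, is mapped homeomorphically onto the sphere minus its poles. For even $j$ this map preserves orientation. For odd $j$ it reverses the polar angle and replaces $e$ by $-e$. Each of these two operations reverses orientation, so orientation is again preserved. Thus $\varphi_k$ has degree $k$, and $|\theta(U_k)|=k$. The tuples $U_1,U_2,\dots$ therefore lie in distinct components of $\Delta_n(G)$.
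\end{proof}

\begin{proof}[Proof of Corollary \ref{guyot}]
Let $H$ be the group of Theorem \ref{lin} for $n=2$, and put $G_k=H\times\Z^k$ for $k\geq2$. A normal subgroup of $G_k$ that projects onto $H$ contains $[H,H]=H$. So a tuple normally generates $G_k$ if and only if its two projections normally generate $H$ and $\Z^k$. In particular $w(G_k)=k$, and $\Delta_2(G_2)$ is disconnected.

Recall that $\Delta_n(\Z^k)$ is connected for all $n\geq k$, by row reduction. By Proposition \ref{closure}(2), every $G_k$ is in $\fS_{17}$. Hence $\Delta_k(G_k)$ is connected for $k\geq18$ by Theorem \ref{main}. Let $m$ be the largest $k$ for which $\Delta_k(G_k)$ is disconnected, and put $G=G_m$.

Let $n>m$, and take two normally generating $n$-tuples of $G$. After Nielsen moves, both project to $(e_1,\dots,e_m,0,\dots,0)$ in $\Z^m$, where the $e_i$ are the standard basis vectors. Replacing this projection by the standard basis of $\Z^n$ lifts them to normally generating $n$-tuples of $G_n$. The lifts are AC equivalent by the choice of $m$, and so are their images in $G$.
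\end{proof}

\end{document}
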